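\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\title{Random Caps and Beyond:\\ Robust Delegation with State-Dependent Bias}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When is a random cap the best way to delegate under ambiguity, and what replaces it when it is not? Jia (2026) showed that a random cap is optimal when the principal knows only the mean of the state, losses are quadratic, and the bias is a constant below that mean. We solve this problem for Bregman losses, every interior mean, and every continuous bias that keeps the agent's ideal action strictly increasing. The bias may be nonmonotone and may change sign any number of times. The value is the concave envelope of an explicit family of lower bounds, and we construct a saddle point. For upward biases we give a necessary and sufficient condition for a random cap to be optimal. It fails for every nonconstant positive affine bias that is scaled down far enough. For a class of biases that includes positive constants, we also solve the problem under convex-order ambiguity with a completely arbitrary prior. In the quadratic constant-bias case, we identify exactly the priors for which a random cap remains optimal.
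\end{abstract}

\section{Introduction}

A principal who hands a decision to a better-informed agent seldom knows how that information is distributed. Their conflict of interest is also seldom the same in all circumstances. A manager may overinvest mildly in bad years and heavily in good ones. An agency may be too timid in some markets and too aggressive in others. A robust delegation rule has to cope with both facts.

Jia (2026) solved the benchmark in which losses are quadratic, the bias is a constant $b>0$, and the principal knows only the mean $\mu$ of the state. If $\mu>b$, a lottery over caps is optimal among all randomized incentive-compatible mechanisms. The conclusion persists when nature must choose a mean-preserving contraction of a prior with a continuous positive density and a strictly increasing hazard rate. Jia leaves open which other preferences support it, and names affine bias as the first case to examine.

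Our main result, Theorem~\ref{thm:main}, solves the known-mean problem for any bias under which the agent's ideal action is continuous and strictly increasing. Losses may be Bregman divergences, of which quadratic loss is one. We write down a family of distributions, called \emph{tests}, each with a lower bound on the loss of every mechanism. An affine loss guarantee is attainable if and only if it respects these bounds. The robust loss is therefore their concave envelope, and nature needs to mix at most two tests.

The solution shows where random caps stop being optimal. For upward biases, Theorem~\ref{thm:cap} gives a necessary and sufficient condition and proves that the optimal cap distribution is unique. Corollary~\ref{cor:affine} makes the condition explicit for affine bias. Constant bias turns out to be special: at any given mean, every nonconstant positive affine bias makes all random caps strictly suboptimal once it is scaled down enough. In contrast, an increasing affine bias that vanishes at some state always admits an optimal lottery over intervals.

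We then remove all regularity from the prior in the convex-order problem. Theorem~\ref{thm:mpc} obtains the worst case from a running minimum of the prior's tail averages. It allows any positive bias for which the loss from full discretion is concave in the state. In Jia's model, Theorem~\ref{thm:mpccap} replaces the hazard-rate assumption with an exact criterion for random-cap optimality. The criterion can fail even when $\mu>b$.

\paragraph{Related literature.}
With a known prior, Alonso and Matouschek (2008) and Amador and Bagwell (2013) give conditions for interval delegation. Kov\'a\v{c} and Mylovanov (2009) and Kolotilin and Zapechelnyuk (2025) treat stochastic mechanisms. We describe mechanisms by convex indirect utilities, following Kleiner (2022).

The closest work is Jia (2026), from which we take the problem and the idea of making both players indifferent. Affine guarantees under moment constraints also appear in Carrasco et al.\ (2018). Two later papers study quadratic loss when nothing is known about the distribution. McGovern, Napp and Zheng (2026) solve that problem for smooth monotone biases with at most one zero. Their worst case already has the hazard rate of our basic tests. He et al.\ (2026), a paper that subsumes theirs, implement the optimum by random delegation sets. They also find that random caps arise under affine bias when disagreement at low states is small. Neither paper imposes a mean or a convex-order constraint. Corollary~\ref{cor:other} extends their one-dimensional value results to nonmonotone biases and Bregman losses.

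The distributions in our basic tests are those with a prescribed barycenter function, familiar from Az\'ema and Yor (1979). The convex majorant used for Theorem~\ref{thm:mpc} is a price function in the sense of Dworczak and Martini (2019), and extends Jia's construction from one interval to countably many. The proofs below use only standard facts from real and convex analysis.

Section~\ref{sec:env} sets out the model. Section~\ref{sec:construct} constructs the candidate strategies. Section~\ref{sec:main} verifies them and determines when a random cap is optimal. Section~\ref{sec:ext} treats other ambiguity sets, and Section~\ref{sec:disc} discusses the assumptions that remain.

\section{Environment}\label{sec:env}

The agent privately observes a state $\theta\in[0,1]$. The action is a real number, and there are no transfers.

\subsection{Preferences and feasibility}

Fix a strictly convex, continuously differentiable $\Phi:\R\to\R$ with $\Phi'(\R)=\R$. Write
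\[
T_a(t):=\Phi(a)+\Phi'(a)(t-a),\qquad D(t,a):=\Phi(t)-T_a(t).
\]
A player whose ideal action is $t$ suffers the Bregman loss $D(t,a)$ from action $a$. Quadratic loss is the case $\Phi(t)=t^2$. The principal's ideal action is $\theta$, and the agent's is $\alpha(\theta)=\theta+b(\theta)$. The principal's loss from full discretion is $B(\theta):=D(\theta,\alpha(\theta))$. The following assumption is maintained throughout.

\begin{assumption}\label{ass:alpha}
The function $\alpha:[0,1]\to\R$ is continuous and strictly increasing.
\end{assumption}

Jia (2026) gives the agent the ideal action $\theta$ and the principal $\theta-b$. Shifting all actions by $b$ turns that model into ours. Likewise, with quadratic loss and a principal's ideal action $\theta-c_0-c_1\theta$, $c_1<1$, an affine change of actions gives our model with $b(\theta)=(c_0+c_1\theta)/(1-c_1)$, up to a rescaling of losses.

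\subsection{Mechanisms and incentive compatibility}

A mechanism $\pi$ is a Borel kernel from reports to actions under which $\Phi'(a)$ and $T_a(0)$ are integrable. The lottery assigned to report $\theta$ matters only through the affine function
\[
\lambda_\theta(t):=\int T_a(t)\,\pi(da\mid\theta)\le\Phi(t).
\]
The mechanism is incentive compatible, written $\pi\in\Pi^{IC}$, if $\lambda_\theta(\alpha(\theta))\ge\lambda_{\hat\theta}(\alpha(\theta))$ for all $\theta,\hat\theta$. The principal's interim and expected losses are
\[
L^\pi(\theta):=\Phi(\theta)-\lambda_\theta(\theta),\qquad \LL(\pi,G):=\int L^\pi\,dG.
\]
An \emph{indirect utility} for $\pi$ is a convex $u:\R\to\R$ such that $u\le\Phi$ and each $\lambda_\theta$ supports $u$ at $\alpha(\theta)$. The next lemma is proved in Appendix~\ref{app:lemmas}.

\begin{lemma}[Indirect utilities]\label{lem:ic}
\leavevmode
\begin{enumerate}
\item[(a)] Every $\pi\in\Pi^{IC}$ has an indirect utility. Conversely, given a convex $u\le\Phi$ on $\R$, any choice of supporting lines $\lambda_\theta$ at the points $\alpha(\theta)$ is induced by some $\pi\in\Pi^{IC}$.
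\item[(b)] If $t$ lies weakly between $\theta$ and $\alpha(\theta)$ and $u$ is differentiable at $t$, then
\[
\lambda_\theta(\theta)\le u(t)+(\theta-t)u'(t),
\]
with equality if and only if $\lambda_\theta(t)=u(t)$.
\end{enumerate}
\end{lemma}

\subsection{Random caps}

A random cap draws $Z$ from a compactly supported cdf $R$ and induces the action $\min\{\alpha(\theta),Z\}$. It has the $C^1$ indirect utility $u_R(t):=\E[T_{\min\{t,Z\}}(t)]$, which satisfies
\begin{equation}\label{eq:cap}
(\Phi-u_R)'(t)=\E\bigl[(\Phi'(t)-\Phi'(Z))_+\bigr]=\int_{-\infty}^tR\,d\Phi'.
\end{equation}
Thus $u_R(t)=\Phi(t)$ if and only if $Z\ge t$ almost surely. For $z<c$, the function $u_R$ is affine on $[z,c]$ if and only if $Z\le z$ almost surely.

\subsection{Information and robustness}

Fix $\mu\in(0,1)$, and let $\mathcal G_\mu$ be the set of distributions on $[0,1]$ with mean $\mu$. The robust loss is
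\[
V(\mu):=\inf_{\pi\in\Pi^{IC}}\ \sup_{G\in\mathcal G_\mu}\LL(\pi,G).
\]
A mechanism is \emph{optimal} if it attains the infimum.

\section{A construction via tests and guarantees}\label{sec:construct}

For $t\in[0,1]$, let $Y(t):=\alpha^{-1}(t)$, with $Y(t):=0$ if $t<\alpha(0)$ and $Y(t):=1$ if $t>\alpha(1)$. Put $d(t):=t-Y(t)$. The function $Y$ is continuous and nondecreasing, and $t$ always lies between $Y(t)$ and $\alpha(Y(t))$.

\paragraph{Heuristic derivation.}
Suppose the bias is positive. Nature makes the principal indifferent among caps by giving the agent's ideal action the hazard rate $1/d(t)$. The principal holds her loss at a target $\ell$ by solving $u-du'=(\Phi-\ell)\circ Y$. Taking expectations under nature's distribution solves this equation. The solution describes a mechanism only if it is convex and lies below $\Phi$. We will see that convexity is automatic, and that the tests decide whether the upper bound can be met. The rest of the section is exact and does not rely on this paragraph.

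\paragraph{The candidate distributions.}
Call the components of the open set $\{t\in(0,1):d(t)\ne0\}$ \emph{cells}. The map $Y$ sends the closure of each cell into itself. Let $h$ lie in a cell. If $d>0$ there, let $e(h)$ be its right endpoint and set $\omega:=1$. If $d<0$, let $e(h)$ be its left endpoint and set $\omega:=0$. For $z$ weakly between $h$ and $e(h)$, define a number $\kappa(h,z)\in[0,1]$ and a positive measure $\nu_{h,z}$ by
\[
\kappa(h,z):=\exp\Bigl(-\int_h^z\frac{dt}{d(t)}\Bigr),\qquad
\int\varphi\,d\nu_{h,z}:=\int_h^z\varphi(Y(t))\frac{\kappa(h,t)}{d(t)}\,dt.
\]
Differentiating $\kappa(h,t)u(t)$ in $t$ shows that, for every Lipschitz $u$,
\begin{equation}\label{eq:id}
\int_h^z\bigl[u(t)-d(t)u'(t)\bigr]\frac{\kappa(h,t)}{d(t)}\,dt=u(h)-\kappa(h,z)u(z).
\end{equation}
The cases $u(t)=1$ and $u(t)=t$ show that
\[
G_h:=\nu_{h,e(h)}+\kappa(h,e(h))\,\delta_{e(h)}
\]
is a probability distribution with mean $h$. If $h\in[0,1]$ lies in no cell, put $G_h:=\delta_h$. Define
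\[
P\varphi(h):=\int\varphi\,dG_h,\qquad v:=P\Phi-\Phi.
\]
With quadratic loss, $v(h)$ is the variance of $G_h$.

\begin{lemma}[Preservation of convexity]\label{lem:P}
Let $\varphi$ be continuous and convex on $[0,1]$. Then $M:=P\varphi$ is continuous and convex, and $M\ge\varphi$ with equality outside the cells. On each cell, $M$ is $C^1$ and
\begin{equation}\label{eq:ode}
M(t)-d(t)M'(t)=\varphi(Y(t)).
\end{equation}
Equation \eqref{eq:ode} also holds, with a one-sided derivative, at any $t\in\{0,1\}$ where $d(t)\ne0$.
\end{lemma}

Equation \eqref{eq:ode} says that the tangent to $M$ at $t$ meets $\varphi$ at $Y(t)$. The proof, in Appendix~\ref{app:lemmas}, uses only that $Y$ is a continuous nondecreasing map of a compact interval into itself.

\begin{definition}[Tests]
A \emph{test} is a pair $(G,\gamma)$, consisting of a distribution and a value, of one of two kinds.
\begin{enumerate}
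\item[(a)] A \emph{basic test} is $(G_h,v(h))$ for some $h\in[0,1]$.
\item[(b)] A \emph{truncated test} is indexed by $h$ in a cell, $z$ weakly between $h$ and $e(h)$, and $\eps\in(0,1)$. With $\kappa=\kappa(h,z)$ and $c:=\omega+(1-\eps)\kappa(\omega-z)/\eps$, it is
\[
G:=(1-\eps)(\nu_{h,z}+\kappa\delta_\omega)+\eps\delta_\omega,\qquad
\gamma:=\int\Phi\,dG-(1-\eps)\Phi(h)-\eps\Phi(c).
\]
\end{enumerate}
For $m\in[0,1]$, let $\Gamma(m)$ be the supremum of $\gamma$ over all tests whose distribution has mean $m$.
\end{definition}

A truncated test has mean $(1-\eps)h+\eps c$. Since $\omega$ is a weighted average of $z$ and $c$, every convex $u$ satisfies
\begin{equation}\label{eq:three}
\bigl((1-\eps)\kappa+\eps\bigr)u(\omega)\le(1-\eps)\kappa\,u(z)+\eps\,u(c).
\end{equation}
Applying \eqref{eq:three} and \eqref{eq:id} to $u=\Phi$ gives
\begin{equation}\label{eq:gv}
\gamma\le(1-\eps)\int_h^zD(Y(t),t)\frac{\kappa(h,t)}{d(t)}\,dt\le(1-\eps)v(h),
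\end{equation}
because the integral increases to $v(h)$ as $z$ moves to $e(h)$. Hence $0\le v\le\Gamma\le\max v$. Remark~\ref{rem:needed} shows that truncated tests cannot be omitted.

\paragraph{The candidate mechanism.}
Let $\ell$ be a Lipschitz function on $[0,1]$ such that $g:=\Phi-\ell$ is convex and $\ell(0),\ell(1)\ge0$. Set
\[
k:=\inf_{c>1}\frac{\Phi(c)-g(1)}{c-1}\ge\Phi'(1),\qquad \Lambda^+(t):=g(1)+k(t-1).
\]
This is the steepest line through $(1,g(1))$ that stays below $\Phi$ on $\R$. By convexity, the set of states where $\Lambda^+\ge g$ is an interval $[s,1]$. Let $P^s$ be the operator built like $P$, with $\min\{Y,s\}$ in place of $Y$. On $[0,1]$, define
\begin{equation}\label{eq:uplus}
u^+:=\begin{cases}P^sg,& s<\alpha(s)<1,\\ \max\{Pg,\Lambda^+\},&\text{otherwise.}\end{cases}
\end{equation}
Define $\Lambda^-$ and $u^-$ by the same construction after reflecting states and actions through $t\mapsto1-t$.

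If one of the lines $\Lambda^\pm$ lies weakly above $g$ on all of $[0,1]$, let $u^\ell$ be that line. Otherwise let $u^\ell:=\max\{u^+,u^-\}$ on $[0,1]$, continued to $\R$ along its one-sided tangents at $0$ and $1$. The candidate mechanism $\pi^\ell$ assigns to $\theta$ a supporting line of $u^\ell$ at $\alpha(\theta)$ that is highest at $\theta$.

\section{Main result: a saddle point for every bias}\label{sec:main}

Let $\overline\Gamma$ be the least concave majorant of $\Gamma$ on $[0,1]$.

\begin{theorem}[Saddle point]\label{thm:main}
Let Assumption~\ref{ass:alpha} hold, let $\mu\in(0,1)$, and let $\ell$ be a supporting line of $\overline\Gamma$ at $\mu$. There is a mixture of at most two tests with distribution $G^*\in\mathcal G_\mu$ and average value $\overline\Gamma(\mu)$. The mechanism $\pi^\ell$ belongs to $\Pi^{IC}$, and
\[
\LL(\pi^\ell,G)\le\LL(\pi^\ell,G^*)\le\LL(\pi,G^*)\qquad\text{for all }\pi\in\Pi^{IC},\ G\in\mathcal G_\mu.
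\]
Consequently $V(\mu)=\overline\Gamma(\mu)$. If $v$ is concave, then $V(\mu)=v(\mu)$ and one can take $G^*=G_\mu$.
\end{theorem}

With quadratic loss and a constant bias $b\in(0,1)$,
\[
v(h)=\begin{cases}h\bigl(2b-h-be^{-(1-b)/b}\bigr),&h\le b,\\ b^2\bigl(1-e^{-(1-h)/b}\bigr),&h\ge b.\end{cases}
\]
This function is concave, so the theorem gives the value and the worst case of Jia (2026) in both regimes.

\paragraph{Roadmap.}
Step 1 shows that each test bounds the loss of every mechanism from below. Step 2 shows that any target that respects these bounds is attained. A separation argument joins the two.

\subsection{Step 1: every test is a lower bound}

\begin{proposition}\label{prop:lower}
For every test $(G,\gamma)$ and every $\pi\in\Pi^{IC}$, we have $\LL(\pi,G)\ge\gamma$.
\end{proposition}

\begin{proof}
Let $u$ be an indirect utility. Lemma~\ref{lem:ic}(b) gives $\lambda_{Y(t)}(Y(t))\le u(t)-d(t)u'(t)$ for almost every $t$. By \eqref{eq:id},
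\begin{equation}\label{eq:nubound}
\int\lambda_\theta(\theta)\,d\nu_{h,z}\le u(h)-\kappa(h,z)u(z).
\end{equation}
At the terminal atom, use $\lambda_\theta(\theta)\le u(\theta)$. For a basic test this gives
\[
\int\lambda_\theta(\theta)\,dG_h\le u(h)\le\Phi(h).
\]
For a truncated test, together with \eqref{eq:three}, it gives
\[
\int\lambda_\theta(\theta)\,dG\le(1-\eps)u(h)+\eps u(c)\le(1-\eps)\Phi(h)+\eps\Phi(c).
\]
Subtracting from $\int\Phi\,dG$ proves the claim.
\end{proof}

\subsection{Step 2: the tests are the only obstacles}

\begin{proposition}[Attainable guarantees]\label{prop:upper}
Let $\ell$ be Lipschitz on $[0,1]$, with $g=\Phi-\ell$ convex. Some $\pi\in\Pi^{IC}$ satisfies $L^\pi\le\ell$ if and only if $\int\ell\,dG\ge\gamma$ for every test $(G,\gamma)$. In that case $\pi^\ell$ is such a mechanism.
\end{proposition}

\begin{proof}
Necessity follows from Proposition~\ref{prop:lower}. Suppose $\ell$ passes all tests. The basic tests say that $Pg\le\Phi$ on $[0,1]$. In particular $\ell(0),\ell(1)\ge0$, so $\Lambda^\pm$ are defined.

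Let $h\le z$ lie in one cell with $d>0$. As $\eps$ varies, $c$ covers $(1,\infty)$, and $\eps/(1-\eps)=\kappa(1-z)/(c-1)$. The truncated tests therefore read
\[
\int g\,d\nu_{h,z}+\kappa g(1)\le\Phi(h)+\kappa(1-z)\frac{\Phi(c)-g(1)}{c-1}\qquad(c>1).
\]
Taking the infimum over $c$ yields
\begin{equation}\label{eq:trunc}
\int g\,d\nu_{h,z}+\kappa(h,z)\Lambda^+(z)\le\Phi(h).
\end{equation}

If one of $\Lambda^\pm$ lies above $g$ on $[0,1]$, assigning it to every report gives $L^\pi\le\ell$. Assume that neither does. Then $s>0$ and $\Lambda^+(s)=g(s)$.

Let $\bar\alpha(\theta)$ be the projection of $\alpha(\theta)$ onto $[0,1]$. Call a convex $u$ on $[0,1]$ \emph{safe} if
\begin{itemize}
\item $g\le u\le\Phi$, with $u=g$ at $0$ and $1$; and
\item for each $\theta$, some supporting line of $u$ at $\bar\alpha(\theta)$ is at least $g(\theta)$ at $\theta$.
\end{itemize}
A safe function is continuous and has finite one-sided slopes at $0$ and $1$, because $g$ is Lipschitz. If $\bar\alpha(\theta)$ is an endpoint, the one-sided tangent may be used as the supporting line, since it is the highest one on $[0,1]$. The maximum of two safe functions is safe: use the line of whichever function is larger at $\bar\alpha(\theta)$.

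\emph{The function $Pg$ is safe.}
The first requirement follows from Lemma~\ref{lem:P} and the basic tests. For the second, suppose $t=\alpha(\theta)\in(0,1)$, so that $Y(t)=\theta$. If $t$ lies in a cell, apply \eqref{eq:ode}. If not, then $t=\theta$ and any supporting line works. Suppose next that $\alpha(\theta)\ge1$. The case $\theta=1$ is trivial. Otherwise $Y(1)\le\theta<1$, and by \eqref{eq:ode} the tangent at $1$ is the chord of $g$ over $[Y(1),1]$. This chord lies above $g$ at $\theta$. The case $\alpha(\theta)\le0$ is symmetric.

\emph{The function $u^+$ is safe, and $u^+\ge\Lambda^+$.} There are three cases.

(i) Let $\alpha(s)\le s$. If $\theta<s$, then $\bar\alpha(\theta)<s$, where $\Lambda^+<g\le Pg$. So the line chosen for $Pg$ still supports $u^+$. If $\theta\ge s$, both that line and $\Lambda^+$ are at least $g(\theta)$ at $\theta$, and one of them supports $u^+$ at $\bar\alpha(\theta)$. The first requirement is immediate.

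(ii) Let $\alpha(s)\ge1$. If $s=1$, then $\Lambda^+\le g\le Pg$. If $s<1$, the tangent to $Pg$ at $1$ agrees with $\Lambda^+$ at $1$ and is at least $g(s)=\Lambda^+(s)$ at $s$. It therefore lies above $\Lambda^+$ on $[0,1]$. Either way $u^+=Pg\ge\Lambda^+$.

(iii) Let $s<z:=\alpha(s)<1$. Then $z$ lies in a cell with $d>0$; let $a$ be its left endpoint. The function $\min\{Y,s\}$ equals $Y$ on $[0,z]$ and $s$ on $[z,1]$. For $h\ge z$, the associated distribution has mean $h$ and is carried by $\{s,1\}$. Hence
\[
u^+(h)=\begin{cases}
Pg(h),&h\le a,\\
\int g\,d\nu_{h,z}+\kappa(h,z)\Lambda^+(z),&a<h\le z,\\
\Lambda^+(h),&h\ge z.
\end{cases}
\]
By \eqref{eq:trunc}, $u^+\le\Phi$. By Lemma~\ref{lem:P}, $u^+$ is convex, lies above $g$, and equals $g$ at the endpoints. In particular $u^+\ge\Lambda^+$. States $\theta\ge s$ use the line $\Lambda^+$. For $\theta<s$, the argument given for $Pg$ applies unchanged, since $Y$ has not been altered on $[0,z]$.

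By reflection, $u^-$ is safe and $u^-\ge\Lambda^-$. Thus $u^\ell$ is safe on $[0,1]$. It lies above $\Lambda^+$ there and meets it at $1$, so its left slope at $1$ is at most $k$. Its continuation therefore lies below $\Lambda^+\le\Phi$ on $[1,\infty)$. Likewise it lies below $\Lambda^-\le\Phi$ on $(-\infty,0]$. Lemma~\ref{lem:ic}(a) gives $\pi^\ell\in\Pi^{IC}$. Safety gives $\lambda_\theta(\theta)\ge g(\theta)$, which is $L^{\pi^\ell}\le\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that $\Gamma$ is upper semicontinuous and that its defining supremum is attained. Since $\Gamma\ge v\ge0$, it suffices to take tests with means $m_n\to m$ and values $\gamma_n\to\gamma>0$, and to find a test with mean $m$ and value at least $\gamma$. If infinitely many of the tests are basic, continuity of $v$ does this.

Otherwise, pass to a subsequence of truncated tests with $(h_n,z_n,\eps_n)\to(h,z,\eps)$. By \eqref{eq:gv}, $0<\gamma\le(1-\eps)v(h)$. So $\eps<1$, and $h$ lies in a cell that eventually contains $h_n$. It follows that $\kappa(h_n,z_n)\to\kappa(h,z)$ and $\nu_{h_n,z_n}\to\nu_{h,z}$. If $\eps>0$, the test $(h,z,\eps)$ has mean $m$ and value $\gamma$. If $\eps=0$, then $\eps_nc_n\to\kappa(h,z)(\omega-z)$. This limit must be zero, since otherwise the superlinear growth of $\Phi$ would give $\gamma_n\to-\infty$. Hence $m=h$, and the basic test at $h$ has value $v(h)\ge\gamma$.

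The set $\{(m,x):0\le x\le\Gamma(m)\}$ is therefore compact. The boundary point $(\mu,\overline\Gamma(\mu))$ of its convex hull is an average of at most two points on the graph of $\Gamma$. Mixing the corresponding tests gives $G^*$. The affine function $\ell\ge\Gamma$ passes every test. Propositions~\ref{prop:upper} and~\ref{prop:lower} now give
\[
\LL(\pi^\ell,G)\le\ell(\mu)=\overline\Gamma(\mu)\le\LL(\pi,G^*)
\]
for all $G\in\mathcal G_\mu$ and $\pi\in\Pi^{IC}$. This proves the saddle inequalities.

Finally, let $v$ be concave, and let $\ell_0$ support $v$ at $\mu$. Then $u=P\Phi-\ell_0\le\Phi$ is safe for the target $\ell_0$. Since $v'(1-)\le\ell_0'\le v'(0+)$, we have $u'(1-)\le\Phi'(1)$ and $u'(0+)\ge\Phi'(0)$. The continuation of $u$ thus lies below $\Phi$ and defines a mechanism with loss at most $\ell_0$. Hence $V(\mu)\le v(\mu)$, and the basic test at $\mu$ gives equality.
\end{proof}

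\subsection{When is a random cap optimal?}

Suppose $b>0$ on $[0,1]$. Then $(0,1)$ is a single cell and $v$ is $C^1$ on $(0,1]$. If $\alpha(0)\ge1$, then $G_\mu$ is carried by $\{0,1\}$ and the constant action $\mu$ is optimal. The next theorem covers the remaining case.

\begin{theorem}[Exact scope of random caps]\label{thm:cap}
Suppose $b>0$ on $[0,1]$ and $\alpha(0)<1$. Some random cap is optimal if and only if
\begin{enumerate}
\item[(i)] $\mu\ge\alpha(0)$;
\item[(ii)] there is a cdf $R$ supported on $[\mu,1]$ with $v'(\mu)-v'(t)=\int_\mu^tR\,d\Phi'$ for all $t\in[\mu,1]$;
\item[(iii)] $B(\theta)\le v(\mu)+v'(\mu)(\theta-\mu)$ for all $\theta\in[0,Y(\mu)]$.
\end{enumerate}
In that case $V(\mu)=v(\mu)$, and $R$ is the unique optimal cap distribution.
\end{theorem}

With quadratic loss, (ii) says that $-v''/2$ is a cdf on $[\mu,1)$. For a constant bias $b\le\mu$ it equals $\frac12e^{-(1-t)/b}$, which is Jia's cap distribution after the shift of actions.

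\begin{corollary}[Affine bias]\label{cor:affine}
Let the loss be quadratic and $b(\theta)=b_0+b_1\theta$, with $b_1>-1$ and $b_1\ne0$.
\begin{enumerate}
\item[(a)] Suppose $b>0$ on $[0,1]$ and $b_0<1$. Define
\begin{equation}\label{eq:r}
r(t):=\frac1{2(1-b_1)}\left[\Bigl(\frac{b(t)}{b(1)}\Bigr)^{1/b_1-1}-\frac{2b_1^2}{1+b_1}\right],
\end{equation}
with $r(t):=\frac34+\frac12\log(b(t)/b(1))$ if $b_1=1$. A random cap is optimal if and only if
\[
\mu\ge b_0,\qquad r(\mu)\ge0,\qquad\int_{b_0}^\mu t\,r(t)\,dt\ge0.
\]
Its cdf is then $r$ on $[\mu,1)$.
\item[(b)] Fix $\mu$ and a bias $b>0$ as above. For all sufficiently small $\eta>0$, every random cap is strictly suboptimal under the bias $\eta b$.
\item[(c)] If $b(0)\le0\le b(1)$, a lottery over intervals is optimal for every $\mu$. If $b(0)=0$, it can be taken to be a random cap.
\end{enumerate}
\end{corollary}

Both results are proved in Appendix~\ref{app:cap}. For example, take $b(\theta)=(1+\theta)/20$ and $\mu=1/2$. Then $r(\mu)$ has the sign of $(3/4)^{19}-1/210<0$. No random cap is optimal, although the mean is five times the largest bias.

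\section{Extensions}\label{sec:ext}

\subsection{Convex-order ambiguity with an arbitrary prior}\label{subsec:mpc}

Let $F$ be any distribution on $[0,1]$, with mean $\mu$. Nature now chooses a mean-preserving contraction $G\preceq_{\mathrm{cx}}F$.

\begin{assumption}\label{ass:B}
The bias is positive and $B$ is concave on $[0,1]$.
\end{assumption}

With quadratic loss $B=b^2$, so every positive constant bias qualifies. In this subsection and Appendix~\ref{app:mpc}, extend $\alpha$ by $\alpha(\theta)=\theta+b(0)$ for $\theta<0$, and let $Y$ be its true inverse. This leaves $Y(t)$ unchanged for $t\ge\alpha(0)$, and makes $d>0$ on $[0,1]$.

Let $f:(0,1)\to[0,1]$ be the nonincreasing right-continuous function that has law $F$ under Lebesgue measure. For $p\in(0,1]$, define
\[
\Psi_F(p):=\frac1p\int_0^pf,\qquad A(t):=\int_\mu^t\frac{dx}{d(x)},\qquad
Q(p):=A(\Psi_F(p))+\log p.
\]
Let $Q_*(p):=\min_{[p,1]}Q$, and define $\Psi(p)\in[\mu,\Psi_F(p)]$ by
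\[
A(\Psi(p))+\log p=Q_*(p).
\]
For a constant bias this reads
\[
\Psi(p)=\min_{p\le p'\le1}\bigl\{\Psi_F(p')+b\log(p'/p)\bigr\}.
\]

\begin{theorem}[Saddle point for every prior]\label{thm:mpc}
Under Assumption~\ref{ass:B}, let $G^F$ be the law of $f_*(p):=(p\Psi(p))'$ for uniform $p$. Then $G^F\preceq_{\mathrm{cx}}F$. The mechanism $\pi^F$ defined by \eqref{eq:uF} below satisfies
\[
\LL(\pi^F,G)\le\int\Phi\,dG^F-\Phi(\mu)\le\LL(\pi,G^F)
\qquad\text{for all }G\preceq_{\mathrm{cx}}F,\ \pi\in\Pi^{IC}.
\]
\end{theorem}

With quadratic loss, the robust loss is the variance of $G^F$. The mechanism grants the agent's ideal action up to $\mu$. Above $\mu$, it screens on intervals that correspond to flat stretches of $Q_*$ and pools between them.

\begin{theorem}[Random caps under convex-order ambiguity]\label{thm:mpccap}
Let the loss be quadratic and the bias a constant $b>0$. Some random cap is optimal against $\{G:G\preceq_{\mathrm{cx}}F\}$ if and only if
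\begin{equation}\label{eq:crit}
p\longmapsto\min\{\Psi_F(p)+b\log p,\ \mu\}\quad\text{is nondecreasing on }(0,1].
\end{equation}
\end{theorem}

Both theorems are proved in Appendix~\ref{app:mpc}. The derivative of $\Psi_F(p)+b\log p$ has the sign of $b-(\Psi_F(p)-f(p))$. For an atomless prior, $\Psi_F(p)-f(p)$ is the mean residual life at $f(p)$. A decreasing mean residual life therefore makes this function single-peaked, with value $\mu$ at $p=1$, and \eqref{eq:crit} holds. This covers Jia's increasing hazard rate. The Bernoulli prior with $\mu\ge b$ also gives a single-peaked function.

The criterion fails for $F=0.9\,\delta_{1/2}+0.1\,\delta_1$ and $b=0.1$, although $\mu=0.55>b$. There $\Psi_F(p)+b\log p$ has a strict local minimum below $\mu$ at $p=1/2$. Since $\Psi_F(p)$ is weakly continuous in $F$, the criterion also fails for nearby priors with smooth positive densities.

\subsection{Other moment restrictions}

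\begin{corollary}\label{cor:other}
Impose only Assumption~\ref{ass:alpha}.
\begin{enumerate}
\item[(a)] If nature may choose any distribution, the robust loss is $\max_hv(h)$, and $G_h$ is least favorable for any maximizer $h$.
\item[(b)] Let the loss be quadratic, and let both the mean $\mu$ and the variance $\sigma^2\in(0,\mu(1-\mu))$ be known. Add the pairs $(\delta_\theta,0)$ to the tests. The robust loss is the supremum of the average value over finite mixtures of tests with that mean and variance.
\end{enumerate}
\end{corollary}

\begin{proof}
Both lower bounds follow from Proposition~\ref{prop:lower} and $L^\pi\ge0$. For (a), the constant $\ell=\max v$ passes all tests by \eqref{eq:gv}, so Proposition~\ref{prop:upper} applies.

For (b), the supremum is a bounded concave function of the first two moments, and the given moments are interior. A supergradient yields a quadratic polynomial $\ell$ that passes all tests and whose expectation at these moments equals the supremum. If $\ell''\le2$, apply Proposition~\ref{prop:upper}. Otherwise that expectation is $\ell(\mu)+\ell''\sigma^2/2\ge\sigma^2$, since $\ell(\mu)\ge0$. The constant action $\mu$ guarantees $\sigma^2$.
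\end{proof}

\section{Discussion}\label{sec:disc}

Three restrictions remain in Theorem~\ref{thm:main}. The ideal actions of the two players are ordered in the same way. Their losses come from the same function $\Phi$, which is what reduces a lottery to a line. The known mean is that of the principal's ideal action. For affine bias this is equivalent to knowing the mean of the agent's ideal action. For other biases the latter is a different problem, which we do not solve. We also do not show that $\pi^\ell$ can always be implemented by a lottery over delegation sets.

Theorem~\ref{thm:mpc} places no restriction on the prior, but its restriction on the bias cannot simply be dropped. Take a Bernoulli prior and an affine bias as in Corollary~\ref{cor:affine}(a), with $\mu>b_0$ and $r(\mu)<0$. The construction gives $G^F=G_\mu$. Yet $v$ is strictly convex near $\mu$, so a mixture of two nearby basic tests forces a loss above $v(\mu)$. An explicit solution for an arbitrary bias together with an arbitrary prior remains open.

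\appendix

\section{Incentive compatibility and preservation of convexity}\label{app:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:ic}]
(a) If $\pi\in\Pi^{IC}$, take $u:=\sup_\theta\lambda_\theta$. For the converse, note that the conjugate $\Phi^*$ is finite, strictly convex and superlinear. The tangent to $\Phi$ with slope $x$ has intercept $-\Phi^*(x)$. Let $\lambda\le\Phi$ be a line with slope $x$. The even lottery over the tangents with slopes $x\pm\rho$ has slope $x$ and intercept
\[
-\tfrac12\bigl[\Phi^*(x+\rho)+\Phi^*(x-\rho)\bigr].
\]
As $\rho$ increases from zero, this decreases strictly and continuously from $-\Phi^*(x)\ge\lambda(0)$ to $-\infty$. So a unique $\rho\ge0$ reproduces $\lambda$, and it depends continuously on $\lambda$. The slope of $\lambda_\theta$ is monotone in $\theta$, so the resulting kernel is Borel. It is incentive compatible because $\lambda_{\hat\theta}\le u$ and $\lambda_\theta(\alpha(\theta))=u(\alpha(\theta))$.

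(b) We have
\[
u(t)+(\theta-t)u'(t)-\lambda_\theta(\theta)=[u(t)-\lambda_\theta(t)]+(t-\theta)[\lambda_\theta'-u'(t)].
\]
Both terms are nonnegative by convexity. If the first vanishes, then $\lambda_\theta$ is the tangent at $t$, and the second vanishes too.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:P}]
Let $h$ lie in a cell $(a,a')$. The distribution $G_h$ has mean $h$ and is carried by $[a,a']$. Hence $M$ lies between $\varphi$ and its chord over $[a,a']$. Differentiating the definition of $M$ gives \eqref{eq:ode} on the cell. So $M$ is continuous on $[a,a']$, and \eqref{eq:ode} extends by continuity to an endpoint where $d\ne0$.

Suppose $d>0$ on the cell; the other case follows by reflection. Fix $t\in(a,a')$, and let $S$ be the tangent to $M$ at $t$. Then $S=\varphi$ at $Y(t)$ and $S\ge\varphi$ at $t$, so $S\ge\varphi$ on $[Y(t),t]$. For $t'>t$ close to $t$, the point $Y(t')$ lies in this interval. Therefore
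\[
d(t')M'(t')=M(t')-\varphi(Y(t'))\ge M(t')-S(Y(t'))=d(t')M'(t)+o(t'-t).
\]
The continuous function $M'$ thus has a nonnegative lower right Dini derivative everywhere on the cell. It is nondecreasing, so $M$ is convex on $[a,a']$.

Consider the function that equals $M$ on $[a,a']$ and $\varphi$ elsewhere. Its slope can only jump upward at $a$ and $a'$, because $M\ge\varphi$ with equality at these points. It is therefore convex. The function $M$ is the supremum of $\varphi$ and these functions over all cells, so it is convex. It is continuous at $0$ and $1$ because it lies between $\varphi$ and the chord of $\varphi$ over $[0,1]$.
\end{proof}

\section{Proofs for random caps}\label{app:cap}

\begin{proof}[Proof of Theorem~\ref{thm:cap}]
Here $0<Y(1)<1$ and $\kappa(h,1)>0$ for every $h\in(0,1)$.

\emph{Sufficiency.}
Let $\ell$ be the tangent to $v$ at $\mu$, and let $L$ be the loss under the cap $R$. By (ii) and \eqref{eq:cap}, $\Phi-u_R=\ell-v$ on $[\mu,1]$. That is, $u_R=P(\Phi-\ell)$ there. Also $u_R$ is affine on $[1,\infty)$.

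For $\theta\in[Y(\mu),Y(1)]$, condition (i) gives $\alpha(\theta)\in[\mu,1]$, and \eqref{eq:ode} gives $L(\theta)=\ell(\theta)$. For $\theta\ge Y(1)$, the line $\lambda_\theta$ is the chord of $\Phi-\ell$ over $[Y(1),1]$, so $L(\theta)\le\ell(\theta)$. For $\theta\le Y(\mu)$, the cap does not bind, and $L(\theta)=B(\theta)\le\ell(\theta)$ by (iii). The cap therefore guarantees $\ell(\mu)=v(\mu)$. It is optimal by Proposition~\ref{prop:lower}.

\emph{Necessity.}
Let a cap $Z\sim R$ be optimal, with loss $L$. Then Proposition~\ref{prop:lower}, applied with $u=u_R$, holds with equality for each test that has positive weight in $G^*$.

No such test is truncated with $z<1$. Indeed, we would have $z<1<c$. Equality would require $u_R(c)=\Phi(c)$, so $Z\ge c$. It would also require equality in \eqref{eq:three}, so $u_R$ would be affine on $[z,c]$ and $Z\le z$. A truncated test with $z=1$ is a mixture of the basic tests at $h$ and $1$, in both distribution and value. Hence $G^*$ is a finite mixture of basic tests, all holding with equality.

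Let $h_1\le\mu\le h_2$ be their smallest and largest indices. Equality at $h_2$ gives $u_R(h_2)=\Phi(h_2)$, so $Z\ge\mu$. The action in state zero is then positive. Thus $L(0)>0=v(0)$ and $h_1>0$. Equality at $h_1$ gives
\begin{equation}\label{eq:tight}
\lambda_{Y(t)}(Y(t))=u_R(t)-d(t)u_R'(t)\quad\text{for a.e. }t\in[h_1,1],\qquad\lambda_1(1)=u_R(1).
\end{equation}
The last equation makes $u_R$ affine on $[1,\alpha(1)]$, so $Z\le1$.

Let $\ell$ support the concave envelope of the continuous function $L$ at $\mu$. Then $L\le\ell$ and $\ell(\mu)=\sup_{G\in\mathcal G_\mu}\int L\,dG=\int L\,dG^*$. Hence $L=\ell$ on the support of $G^*$, which contains $Y([\mu,1])\cup\{1\}$. Substituting this into \eqref{eq:tight} and using \eqref{eq:id} gives $u_R=P(\Phi-\ell)$ on $[\mu,1]$. Equivalently,
\begin{equation}\label{eq:forced}
\Phi-u_R=\ell-v\quad\text{on }[\mu,1].
\end{equation}
The left side and its derivative vanish at $\mu$, so $\ell$ is the tangent to $v$ there. Now \eqref{eq:cap} gives (ii), which determines $R$ uniquely.

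Suppose $\mu<\alpha(0)$. Since $Y=0$ on $[0,\alpha(0)]$, equation \eqref{eq:ode} makes $P(\Phi-\ell)$ affine there. Then $Z\le\mu$, so the action is constant and $L$ is strictly convex. This contradicts $L=\ell$ on $Y([\mu,1])=[0,Y(1)]$, and proves (i). Finally, $B=L\le\ell$ on $[0,Y(\mu)]$, which is (iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:affine}]
(a) On $[b_0,1]$ we have $d(t)=b(t)/(1+b_1)$, with slope $\beta:=b_1/(1+b_1)$. Note that $\beta<1$ and $\beta\ne0$. Equation \eqref{eq:ode} becomes $v-dv'=d^2$, with $v(1)=0$. Put $r:=-v''/2$. Differentiating once and evaluating at $1$, and then differentiating again, gives
\[
r(1)=\frac{1+\beta}2<1,\qquad d\cdot r'=(1-r)\beta^2+r(1-\beta)^2.
\]
The solution is \eqref{eq:r}. The equation shows that $r'>0$ whenever $r\in[0,1]$. Hence $r<1$ throughout, and $r$ increases from any point at which it is nonnegative. So, given $\mu\ge b_0$, condition (ii) is equivalent to $r(\mu)\ge0$.

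In (iii), $B=b^2$ is convex, and equality holds at $Y(\mu)$ because $v-dv'=d^2$. It is therefore enough to check $\theta=0$. Since $d(b_0)=b_0$,
\[
v(\mu)-\mu v'(\mu)=b_0^2+2\int_{b_0}^\mu t\,r(t)\,dt.
\]
This gives the integral condition.

(b) The ratio $b(\mu)/b(1)$ does not depend on $\eta$, and its logarithm has the sign of $-b_1$. The power in \eqref{eq:r} is thus exponentially small in $1/\eta$, while the subtracted term has order $\eta^2$. So $r(\mu)<0$ for small $\eta$.

(c) Here $b_1>0$. Let $\theta_0$ be the zero of $b$, so that $v(\theta_0)=0$. Let $\ell$ support the concave envelope of $v$ at $\mu$. Then $\ell(\mu)\le V(\mu)$. If $\theta_0<1$, we construct a random cap above $\theta_0$ whose loss on $[\theta_0,1]$ is at most $\ell$. If $\theta_0>0$, reflection gives a random floor below $\theta_0$ with the same property on $[0,\theta_0]$. The cap never binds below $\theta_0$ and the floor never binds above it. Together they guarantee $\ell(\mu)$, as required.

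On $(\theta_0,1]$, the function $r=-v''/2$ is given by \eqref{eq:r}, exactly as in (a). It is negative near $\theta_0$ and positive at $1$; let $t_0$ be its zero. Write $\ell_h$ for the tangent to $v$ at $h$. Convexity of $v$ on $[\theta_0,t_0]$ gives $\ell_{t_0}(\theta_0)\le0$, while $\ell_1(\theta_0)=(1-\theta_0)d(1)>0$.

If $\ell(\theta_0)\ge\ell_1(\theta_0)$, take $h=1$. Then $\ell-\ell_h\ge0$ at $\theta_0$ and at $1$. Otherwise choose $h\in[t_0,1]$ with $\ell_h(\theta_0)=\ell(\theta_0)\ge0$. Then $\ell-\ell_h$ vanishes at $\theta_0$ and is nonnegative at $h$. In both cases $\ell_h\le\ell$ on $[\theta_0,1]$.

Moreover $B\le\ell_h$ on $[\theta_0,Y(h)]$, because $B$ is convex and the inequality holds at both ends. The sufficiency argument for Theorem~\ref{thm:cap} now applies on $[\theta_0,1]$, with $h$ in place of $\mu$. The cap supported on $[h,1]$ with cdf $r$ on $[h,1)$ has loss at most $\ell_h$.
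\end{proof}

\begin{remark}[Truncated tests are needed]\label{rem:needed}
Take quadratic loss and $b(\theta)=0.9-0.6\theta$. Then $r(1)<0$, so $v$ is strictly convex near $1$. For $\mu$ near $1$, the concave envelope of $v$ follows a chord $\ell$ from $(h,v(h))$ to $(1,0)$, with $0<h<\mu$ and $\ell'<v'(1)$. Suppose a mechanism guaranteed $\ell(\mu)$. Its loss would have an affine majorant with that value at $\mu$, and the tests at $h$ and $1$ force this majorant to be $\ell$. Both tests would hold with equality. As in \eqref{eq:forced}, its indirect utility would satisfy $\Phi-u=\ell-v$ on $[h,1]$. But a convex $u\le\Phi$ that touches $\Phi$ at $1$ has $u'(1)=\Phi'(1)$. This gives $\ell'=v'(1)$, a contradiction. Hence $V(\mu)$ exceeds the concave envelope of $v$.
\end{remark}

\section{Proofs for convex-order ambiguity}\label{app:mpc}

\begin{proof}[Proof of Theorem~\ref{thm:mpc}]
The functions $Q$, $Q_*$ and $\Psi$ are locally Lipschitz on $(0,1]$, with $Q(1)=0$ and $Q(0+)=-\infty$. Fix any family of disjoint open intervals $(p_j,q_j)\subset(0,1)$ such that $Q_*$ is constant on each and $Q=Q_*$ outside their union. The components of $\{Q>Q_*\}$ form one such family. Every $p_j$ is positive. Call the points of $(0,1]$ outside the union \emph{contact points}. They include all $p_j$ and $q_j$.

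\medskip\noindent\emph{Step 1: Feasibility of $G^F$.}
The one-sided derivatives of $Q$ satisfy
\[
p\,Q'_\pm(p)=\frac{f(p\pm)-Y(\Psi_F(p))}{d(\Psi_F(p))}.
\]
At a contact point $p<1$ the right derivative is nonnegative, so $f(p)\ge Y(\Psi(p))$. At $q_j$ the left derivative is nonpositive, so $f(q_j-)\le Y(\Psi(q_j))$. Put
\[
z_j^-:=\Psi(q_j),\qquad z_j^+:=\Psi(p_j),\qquad y_j^\pm:=Y(z_j^\pm),\qquad\tau_j:=f(p_j).
\]
It follows that
\begin{equation}\label{eq:order}
0\le y_j^-<y_j^+\le\tau_j\le z_j^+,\qquad y_j^-=f(q_j)\ \text{ whenever }q_j<1.
\end{equation}
In particular, the intervals $(y_j^-,\tau_j)$ are disjoint.

On $(p_j,q_j)$ we have $p\Psi'=-d(\Psi)$, so $f_*=Y(\Psi)$. At almost every contact point $f_*=f$, and we take this as the definition at all of them. By \eqref{eq:order}, $f_*$ is nonincreasing, takes values in $[0,1]$, and takes no value in any $(y_j^+,\tau_j)$. Also
\[
\int_0^pf_*=p\Psi(p)\le\int_0^pf,
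\]
with equality at every contact point, including $p=1$. This is the quantile form of $G^F\preceq_{\mathrm{cx}}F$. Finally, $\Psi$ is nonincreasing and $f_*\le\Psi\le\alpha(f_*)$.

\medskip\noindent\emph{Step 2: The lower bound.}
Let $\pi\in\Pi^{IC}$ have indirect utility $u$. We claim that, for almost every $p$,
\begin{equation}\label{eq:chain}
\lambda_{f_*(p)}(f_*(p))\le\frac{d}{dp}\bigl[p\,u(\Psi(p))\bigr].
\end{equation}
Recall that $p\Psi'=f_*-\Psi$ almost everywhere. Where $\Psi'=0$, the right side is $u(\Psi)=u(f_*)$, and the claim is clear. Where $\Psi'\ne0$, the function $u$ is differentiable at $\Psi(p)$ except for countably many $p$. The right side is then $u(\Psi)+(f_*-\Psi)u'(\Psi)$, and Lemma~\ref{lem:ic}(b) applies. Integrating gives $\int\lambda_\theta(\theta)\,dG^F\le u(\mu)\le\Phi(\mu)$, which is the lower bound.

\medskip\noindent\emph{Step 3: The mechanism.}
Let $\chi_j$ be the line that meets $\Phi$ at $y_j^+$ and $\tau_j$, or the tangent there if these points coincide. On $I_j:=[z_j^-,z_j^+]$, define
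\[
N_j(h):=\int\Phi\,d\nu_{h,z_j^+}+\kappa(h,z_j^+)\chi_j(z_j^+).
\]
Let $P_j$ be the operator of Lemma~\ref{lem:P} on the interval $[0,z_j^+]$, built from $\max\{Y,0\}$. Let $\varphi_j$ equal $\Phi$ on $[0,y_j^+]$ and $\chi_j$ on $[y_j^+,z_j^+]$. This function is convex, and $N_j=P_j\varphi_j$ on $I_j$. So $N_j$ is convex, $N_j\ge\varphi_j$, and the tangent to $N_j$ at $t$ meets $\Phi$ at $Y(t)$. In particular, its tangent at $z_j^+$ is $\chi_j$.

Let $B_j$ equal $B$ on $[0,y_j^+]$ and continue affinely to the value $(\chi_j-\Phi)(z_j^+)$ at $z_j^+$. That value is nonpositive by \eqref{eq:order}, hence at most $B(z_j^+)$. Thus $B_j$ is concave. Identity \eqref{eq:id} with $u=\Phi$ gives $N_j-\Phi=P_jB_j$ on $I_j$. So $N_j-\Phi$ is concave and at most $B_j$. We conclude that $0\le dN_j'\le d\Phi'$ as measures on $I_j$.

The intervals $I_j\subset[\mu,1]$ have disjoint interiors. Define a $C^1$ function $u$ by
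\begin{equation}\label{eq:uF}
u=\Phi\ \text{ on }(-\infty,\mu],\qquad du'=\sum_j\mathbf 1_{I_j}\,dN_j'\ \text{ on }[\mu,\infty).
\end{equation}
It is convex and at most $\Phi$. Let $\pi^F$ assign to $\theta$ the tangent to $u$ at $\alpha(\theta)$, and write $L:=L^{\pi^F}$.

This mechanism attains the bound of Step 2. Indeed, $u(\mu)=\Phi(\mu)$. On $(p_j,q_j)$ we have $\alpha(f_*)=\Psi$, so \eqref{eq:chain} is an equality. Let $p<1$ be a contact point. If $p_j\ge p$, then $z_j^+\le\Psi(p)$. If $q_j\le p$, then $z_j^-=\alpha(f(q_j))\ge\alpha(f(p))$. Hence $u$ is affine on $[\Psi(p),\alpha(f(p))]$, and \eqref{eq:chain} is again an equality.

\medskip\noindent\emph{Step 4: $G^F$ is a worst case.}
Let $S_j$ be the tangent to $N_j$ at $z_j^-$. It meets $\varphi_j$ at $y_j^-$ and lies above it at $z_j^-$, so $S_j'\ge\Phi'(y_j^-)$. Put $y_0:=\max\{Y(\mu),0\}$. For $\theta\ge y_0$, equation \eqref{eq:uF} expresses $\lambda_\theta$ as $T_\mu$ plus one increment for each $j$. That increment is the tangent to $N_j$ at the point of $I_j$ nearest to $\alpha(\theta)$, minus $S_j$. Hence $L=\Phi-T_\mu-\sum_jg_j$ on $[y_0,1]$, where
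\[
g_j:=\begin{cases}0,&\theta\le y_j^-,\\ \Phi-S_j,&y_j^-\le\theta\le y_j^+,\\ \chi_j-S_j,&\theta\ge y_j^+.\end{cases}
\]
The series converges uniformly, since $|g_j|\le\Phi'(z_j^+)-\Phi'(z_j^-)$ on $[0,1]$.

Define $\hat g_j$ in the same way, with $\tau_j$ in place of $y_j^+$. Then $g_j-\hat g_j=(\chi_j-\Phi)_+$, which vanishes outside $(y_j^+,\tau_j)$. The continuous function
\[
\psi:=\Phi-T_\mu-\sum_j\hat g_j
\]
therefore satisfies $\psi\ge L$ on $[y_0,1]$, with equality $G^F$-almost surely. The slope of $\hat g_j$ can only jump downward, because $\Phi'(y_j^-)\le S_j'$ and $\chi_j'\le\Phi'(\tau_j)$. Thus $d\hat g_j'\le\mathbf 1_{(y_j^-,\tau_j)}\,d\Phi'$. These intervals are disjoint, so subtracting any finite number of the $\hat g_j$ from $\Phi-T_\mu$ leaves a convex function. Hence $\psi$ is convex. It is affine on each $[y_j^-,\tau_j]$.

It remains to handle states below $y_0$. If no $q_j$ equals $1$, contact points accumulate at $1$. Then $f(1-)\ge Y(\mu)$, so $F$ and all its contractions are carried by $[y_0,1]$. If instead $q_1=1$, say, then $y_1^-=y_0$ and $\psi=S_1-T_\mu$ on $[y_0,\tau_1]$. Extend $\psi$ to $[0,y_0]$ along this line, which preserves convexity. The line meets $B_1$ at $y_0$, and at $\mu>y_0$ it equals $(N_1-\Phi)(\mu)\le B_1(\mu)$. Since $B_1$ is concave, the line lies above $B_1=B=L$ on $[0,y_0]$.

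On each $(p_j,q_j)$, the functions $f$ and $f_*$ have the same integral. Both take values in an interval where $\psi$ is affine: $[y_j^-,\tau_j]$ if $q_j<1$, and $[0,\tau_j]$ if $q_j=1$. Elsewhere they coincide. For every $G\preceq_{\mathrm{cx}}F$, it follows that
\[
\int L\,dG\le\int\psi\,dG\le\int\psi\,dF=\int\psi\,dG^F=\int L\,dG^F.
\]
Together with Step 3, this proves the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mpccap}]
Here $bQ(p)=\Psi_F(p)-\mu+b\log p$. So \eqref{eq:crit} says that $\min\{Q,0\}$ is nondecreasing.

\emph{Sufficiency.}
Under this condition $Q_*=\min\{Q,0\}$. Let $p_1$ be the smallest zero of $Q_*$. If $p_1=1$, use the empty family of intervals in the preceding proof. Then $\pi^F$ is the cap at $\mu$. Otherwise use the single interval $(p_1,1)$. We have $N_1-bN_1'=(t-b)^2$ and $N_1'(z_1^+)=y_1^++\tau_1$. Differentiating gives
\[
1-\tfrac12N_1''(t)=\Bigl(1-\frac{\tau_1-y_1^+}{2b}\Bigr)e^{(t-z_1^+)/b}\qquad(\mu\le t<z_1^+).
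\]
Since $0\le\tau_1-y_1^+\le b$, this function is increasing with values in $(0,1]$. It defines a cdf $R$ supported on $[\mu,z_1^+]$. By \eqref{eq:cap} and \eqref{eq:uF}, $u=u_R$.

\emph{Necessity.}
Suppose the condition fails. Then $Q_*(p)<\min\{Q(p),0\}$ for some $p$. This point lies in a component $(p_j,q_j)$ of $\{Q>Q_*\}$ with $Q_*(q_j)<0$, so $q_j<1$. Since $Q_*(1)=0$, we have $Q_*'>0$ on a subset of $(q_j,1)$ of positive measure. On that subset $\alpha(f_*)>\Psi$.

Suppose a cap $Z\sim R$ is optimal. It attains the lower bound against $G^F$, so \eqref{eq:chain} holds with equality almost everywhere for $u=u_R$. By Lemma~\ref{lem:ic}(b), $u_R$ is affine on a nondegenerate interval $[\Psi(p'),\alpha(f_*(p'))]$ for some $p'>q_j$. Hence $Z\le\Psi(p')\le z_j^-$ almost surely. The loss is then $\E[(\theta-Z)^2]$ for all $\theta\ge y_j^-$, which is strictly convex.

Now replace $f_*$ by $f$ on $(p_j,q_j)$ only. By \eqref{eq:order}, the new function is nonincreasing. Its integral over $(0,p)$ lies between $p\Psi(p)$ and $p\Psi_F(p)$, so its law is a contraction of $F$. Since $\Psi<\Psi_F$ on $(p_j,q_j)$, the replacement is a nontrivial mean-preserving spread inside $[y_j^-,\tau_j]$. It raises the expected loss of the cap strictly above the robust loss, a contradiction.
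\end{proof}

\end{document}
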